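\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\mathrm{d_h}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\poimod}{\mathrm{Poi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof for the size of the second largest component of random hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiwi and Mitsche proved that for $\frac12<\alpha<1$ the second largest component of a random hyperbolic graph has size $\Theta((\log n)^{1/(1-\alpha)})$, and that there are $\Omega(n^b)$ components of this order for some small $b>0$. We give a short proof that uses only the hyperbolic law of cosines and elementary probability. It yields the second statement for every $b<1$.
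\end{abstract}

\section{Introduction}

Random hyperbolic graphs were proposed by Krioukov et al.~\cite{KPKVB10} as a model of complex networks. A single geometric rule produces graphs that are sparse and clustered and have power law degrees~\cite{GPP12}. As with any sparse random graph, one of the first things to understand is the size of the components. In the range $\frac12<\alpha<1$ of the main parameter, Bode, Fountoulakis and M\"uller~\cite{BFM15} found a component of linear size. Polylogarithmic bounds for the other components were given in~\cite{KM15}, and the exact order of the second largest was determined by Kiwi and Mitsche~\cite{KM19}. The purpose of this paper is to give a simpler proof of their theorem.

\bigskip\noindent
\textbf{Model specification:}
We work with the Poissonized model $\poimod_{\alpha,\nu}(n)$ of~\cite{KM19}. Fix $\alpha,\nu>0$ and put $R:=2\log(n/\nu)$. The vertex set $V$ is a Poisson point process on the hyperbolic disk of radius $R$. In polar coordinates its intensity measure is
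\[
d\mu=\frac{n}{2\pi}\cdot\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1}\,dr\,d\theta,
\qquad 0\le r<R,\quad 0\le\theta<2\pi .
\]
Thus the number of vertices in a region $S$ is Poisson with mean $\mu(S)$, disjoint regions are independent, and $\Ex|V|=n$. The graph $G=(V,E)$ joins two distinct vertices when their hyperbolic distance is at most $R$. The distance $\dist$ between points with radii $r,r'$ that form an angle $\varphi\in[0,\pi]$ at the origin is given by the law of cosines, which we write as
\begin{equation}\label{eqn:cosh}
\cosh\dist=\cosh(r'-r)+2\sin^2(\varphi/2)\sinh r\sinh r'.
\end{equation}

\bigskip\noindent
\textbf{Main result and proof overview:}
Let $L_2(G)$ be the number of vertices in the second largest component of $G$. The following is Theorem~1 of~\cite{KM19}, except that $b$ is no longer required to be small.

\begin{theorem}\label{thm:main}
Let $\frac12<\alpha<1$ and $\nu>0$, and let $G$ be distributed as $\poimod_{\alpha,\nu}(n)$. Then a.a.s.
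\[
L_2(G)=\Theta\big((\log n)^{\frac1{1-\alpha}}\big).
\]
Moreover, for every fixed $0<b<1$, a.a.s.\ $G$ has at least $n^b$ components of size $\Theta((\log n)^{\frac1{1-\alpha}})$, with implicit constants depending only on $\alpha$, $\nu$ and $b$.
\end{theorem}

We give each point a position $x$ on a circle of length $\Theta(n)$ and a height $h>1$. Up to constant factors, the intensity is then $h^{-1-\alpha}$, and two vertices are adjacent when $|x-x'|\le\sqrt{hh'}$. A box whose width and height above the boundary are both of order $k$ has measure of order $k^{1-\alpha}$. Both bounds come from comparing this quantity with $\log n$.

If $k^{1-\alpha}$ is a large multiple of $\log n$, then all such boxes around the circle are occupied. Their vertices form a connected ring, and every other component is trapped between two consecutive vertices of the ring. This is the upper bound.

For the lower bound we take a triangle $T$ whose base and height are of order $k$. Its sides are slanted so that the points outside $T$ that could be adjacent to a point of $T$ have total measure only $O(k^{1-\alpha})$. If $k^{1-\alpha}$ is a small multiple of $\log n$, then none of these points is a vertex with probability at least $n^{-\eps}$. Independently, with probability bounded away from zero, $T$ contains a connected set of $\Omega(k)$ vertices. We try $n^{1-\eps}$ rotated copies of $T$.

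\bigskip\noindent
\textbf{Related work:}
The overall plan comes from~\cite{KM19}: trap the small components between vertices far from the boundary, and create large ones by fencing off a region with empty ``walls''. The savings are in carrying it out. The upper bound in~\cite{KM19} connects vertices layer by layer to the center of the disk, and it invokes results on the giant component~\cite{BFM15} and on crossing edges~\cite{FK18}. Here the ring makes all of this unnecessary. The lower bound in~\cite{KM19} combines five events, defined through two staircase regions and three ranges of radii, and needs a concentration argument for paths and a correlation inequality. Here there are two events, which depend on disjoint regions. Isolating $T$ takes one inequality and one integral, and the probability that two copies both succeed is given by an exact formula.

Several of our tools are borrowed. The coordinates are a variant of those of Fountoulakis and M\"uller~\cite{FM18}; we replace their coupling, and the angle estimate of~\cite{GPP12}, by cruder inequalities that hold on the whole disk. The dyadic boxes are those of M\"uller and Staps~\cite{MS19}. Bl\"asius et al.~\cite{BFKRZ23}, in their short proof that geometric inhomogeneous random graphs have a giant component, connect heavy vertices through neighboring cells, and they apply Markov's inequality to paths that climb through the layers. Lemma~\ref{lem:tree} is the latter argument run on a fixed tree of boxes. Empty separating zones, close in shape to the lower part of our region $M$, were used for $\alpha>1$ by Diel and Mitsche~\cite{DM21}. Finally, Jorritsma, Komj\'athy and Mitsche~\cite{JKM25} find the order of the second largest component in a much wider class of spatial random graphs, by a correspondingly longer argument. They too measure the cost of isolating a region by its vertex boundary. No result of these papers is assumed below.

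\bigskip\noindent
\textbf{Notation:}
We fix $\frac12<\alpha<1$ and $\nu>0$, and take $n$ large enough wherever needed. Logarithms are natural, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$. A region is \emph{occupied} if it contains a vertex and \emph{empty} otherwise.

\section{Preliminaries}

The \emph{position} and the \emph{height} of the point $(r,\theta)$ are
\[
x:=e^{R/2}\theta\qquad\text{and}\qquad h:=e^{R-r}.
\]
Positions lie on a circle of length $2\pi n/\nu$. We write $|x-x'|$ for the distance along this circle and $|x|$ for the distance to $0$. Regions described in these coordinates are always understood as subsets of the disk, so that $1<h\le e^R$. Since $d\theta=\frac{\nu}{n}dx$ and $|dr|=dh/h$,
\[
d\mu=\frac{\alpha\nu}{2\pi}\cdot\frac{1-e^{-2\alpha r}}{(1-e^{-\alpha R})^2}\,h^{-1-\alpha}\,dx\,dh .
\]
The second fraction is at most $1+o(1)$ everywhere, and it is $1+o(1)$ uniformly for $h\le 2n$. Hence there is a constant $a=a(\alpha,\nu)>0$ such that, for every arc $I$ and every $1\le t\le n$,
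\begin{equation}\label{eqn:mu}
d\mu\le\nu h^{-1-\alpha}\,dx\,dh
\qquad\text{and}\qquad
\mu\big(I\times[t,2t)\big)\ge a\,|I|\,t^{-\alpha}.
\end{equation}
The next lemma is all the hyperbolic geometry that we need.

\begin{lemma}\label{lem:edge}
For any two points $(x,h)$ and $(x',h')$ of the disk, at distance $\dist$, the following hold:
\begin{enumerate}[(i)]
\item If $|x-x'|\le\sqrt{hh'}$, then $\dist\le R$.
\item If $\dist\le R$, then $|x-x'|\le5\sqrt{hh'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r\le r'$ be the radii of the points and $\varphi$ the angle between them, so that $|x-x'|^2/(hh')=\varphi^2e^{r+r'-R}$.

In (i) we have $\varphi^2e^{r+r'}\le e^R$. As $\sinh r\le e^r-1$ and $\sinh r'\le\frac12e^{r'}$, the last term of~\eqref{eqn:cosh} is at most $\frac14(1-e^{-r})e^R$. This is enough, because for $e^R\ge2$,
\[
\cosh R-\cosh(r'-r)\ge\cosh R-\cosh(R-r)=\tfrac12(1-e^{-r})(e^R-e^{r-R})\ge\tfrac14(1-e^{-r})e^R .
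\]

For (ii), use~\eqref{eqn:cosh} and the identity $\cosh(r'-r)+2\sinh r\sinh r'=\cosh(r+r')$ to get
\[
e^R\ge\cosh\dist\ge\sin^2(\varphi/2)\cosh(r+r')\ge\frac{\varphi^2}{\pi^2}\cdot\frac{e^{r+r'}}{2}.
\]
Thus $\varphi^2e^{r+r'-R}\le2\pi^2<25$.
\end{proof}

\section{Intermediate regime of $\alpha$}

\subsection{Upper bound}

\begin{proposition}\label{p:upper}
For every $c>0$ there is a constant $C$ such that, with probability $1-O(n^{-c})$, all components of $G$ but one have at most $C(\log n)^{\frac1{1-\alpha}}$ vertices.
\end{proposition}
\begin{proof}
Let $k:=K(\log n)^{\frac1{1-\alpha}}$, where $K$ is a constant with $aK^{1-\alpha}\ge50(c+1)$. Cut the circle into $O(n)$ arcs of equal length between $k/2$ and $k$, and call the set of points with position in one such arc a \emph{sector}. Call a vertex \emph{tall} if its height is at least $25k$.

By~\eqref{eqn:mu}, a given sector has no tall vertex with probability at most $e^{-ak^{1-\alpha}/50}\le n^{-c-1}$. The number $Y$ of vertices in the sector is Poisson with mean at most $\nu k/(2\pi)$, so
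\[
\Pr(Y>\nu k)\le e^{-\nu k}\,\Ex e^{Y}=e^{-\nu k+(e-1)\Ex Y}\le e^{-\nu k/2}=O(n^{-c-1}).
\]
Hence, with probability $1-O(n^{-c})$, every sector contains a tall vertex and at most $\nu k$ vertices. Assume that this is the case.

By Lemma~\ref{lem:edge}(i), a tall vertex is adjacent to every other vertex of height at least $k$ in its own sector and in the two neighboring ones. Therefore all vertices of height at least $k$ lie in a single component.

Consider any other component, and let $uv$ be an edge of it. Since $h_v<k$, Lemma~\ref{lem:edge}(ii) gives $|x_u-x_v|\le\sqrt{25k\,h_u}$. If a tall vertex $z$ had its position on the shorter arc between $x_u$ and $x_v$, then $|x_u-x_z|\le\sqrt{h_zh_u}$, and $u$ would be adjacent to $z$, which is impossible. So no edge of the component passes the position of a tall vertex, and the component lies between two consecutive tall vertices. It thus meets at most two sectors and has at most $2\nu k$ vertices.
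\end{proof}

\subsection{Lower bound}

Let $k$ be a power of two with $4\le k\le\sqrt n$, to be chosen later. Define (see Figure~\ref{fig:T})
\[
T:=\big\{(x,h):|x|\le5k-5h\big\},\qquad
U:=\big\{(x,h):|x|\le5k+5\sqrt{h\min\{h,k\}}\big\},
\]
and $M:=U\setminus T$. Points of $T$ have height at most $k$. We first show that emptying $M$ cuts $T$ off from the rest of the graph, and that $M$ is small.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.45,yscale=1.6]
\fill[gray!30] (-5,0) -- (-10,1)
  -- plot[domain=1:1.8] ({-5-5*sqrt(\x)},\x)
  -- plot[domain=1.8:1] ({5+5*sqrt(\x)},\x)
  -- (5,0) -- (0,1) -- cycle;
\draw[thick] (-5,0) -- (0,1) -- (5,0);
\draw[->] (-13,0) -- (13,0) node[right] {$x$};
\draw[dotted] (-13,1) -- (13,1) node[right] {$h=k$};
\node at (0,0.4) {$T$};
\node at (0,1.4) {$M$};
\node[below] at (-5,0) {$-5k$};
\node[below] at (5,0) {$5k$};
\end{tikzpicture}
\caption{The triangle $T$ and the region $M$ (shaded), which continues upwards.}\label{fig:T}
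\end{figure}

\begin{lemma}\label{lem:moat}
There is a constant $D=D(\alpha,\nu)>0$ for which the following hold:
\begin{enumerate}[(i)]
\item Every point within hyperbolic distance $R$ of a point of $T$ lies in $U$.
\item $\mu(M)\le Dk^{1-\alpha}$, and $\mu(M\cap\{h>t\})\le D\sqrt k\,t^{\frac12-\alpha}$ for all $t\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(x,h)$ be within distance $R$ of $(x',h')\in T$. By Lemma~\ref{lem:edge}(ii),
\[
|x|\le|x'|+5\sqrt{hh'}\le5k+5\big(\sqrt{hh'}-h'\big).
\]
If $h'>h$, the last term is negative. Otherwise $h'\le\min\{h,k\}$. In both cases $(x,h)\in U$, which proves (i).

At height $h\le k$, the points of $M$ satisfy $5k-5h<|x|\le5k+5h$, so their positions form a set of length at most $20h$. At height $h>k$ they satisfy $|x|\le10\sqrt{hk}$, so the length is at most $20\sqrt{hk}$. By~\eqref{eqn:mu},
\[
\mu(M)\le20\nu\int_0^kh^{-\alpha}\,dh+20\nu\sqrt k\int_k^\infty h^{-\frac12-\alpha}\,dh
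=20\nu\Big(\frac1{1-\alpha}+\frac1{\alpha-\frac12}\Big)k^{1-\alpha}.
\]
Starting the second integral at $t$ gives the other bound in (ii).
\end{proof}

Next we find a large connected set inside $T$.

\begin{lemma}\label{lem:tree}
There is a constant $\gamma=\gamma(\alpha,\nu)>0$ such that, with probability at least $\gamma$, the subgraph induced by $V\cap T$ has a component with at least $\gamma k$ vertices.
\end{lemma}
\begin{proof}
Write $k=2^{m+2}$ and consider the disjoint boxes
\[
Q_{j,i}:=\big[i2^{j-1},(i+1)2^{j-1}\big)\times\big[2^j,2^{j+1}\big),\qquad 0\le j\le m,\quad 0\le i<2^{m-j}.
\]
They lie in $T$, because their points have $|x|\le k/8$ and $h\le k/2$. Taking $Q_{j+1,\lfloor i/2\rfloor}$ as the parent of $Q_{j,i}$ arranges them in a binary tree with root $Q_{m,0}$ and $k/4$ leaves. A vertex in $Q_{j,i}$ and a vertex in its parent have heights at least $2^j$ and positions at most $2^j$ apart, so they are adjacent by Lemma~\ref{lem:edge}(i).

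Call a leaf \emph{good} if it and all its ancestors are occupied. Choosing one vertex in each occupied box, we see that the vertices chosen in good leaves are all joined, by paths inside $T$, to the one chosen in the root. By~\eqref{eqn:mu} we have $\mu(Q_{j,i})\ge\frac a22^{(1-\alpha)j}$, so each leaf is good with probability at least
\[
p:=\prod_{j\ge0}\Big(1-\exp\big(-\tfrac a22^{(1-\alpha)j}\big)\Big).
\]
Since $\alpha<1$, the exponentials are summable, and $p>0$. The fraction $Z\in[0,1]$ of good leaves satisfies $p\le\Ex Z\le\frac p2+\Pr(Z\ge\frac p2)$. So with probability at least $p/2$ there are at least $pk/8$ good leaves, and we may take $\gamma:=p/8$.
\end{proof}

It remains to repeat the experiment around the circle.

\begin{proposition}\label{p:lower}
For every fixed $0<b<1$, a.a.s.\ $G$ has at least $n^b+1$ components of size $\Omega((\log n)^{\frac1{1-\alpha}})$.
\end{proposition}
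\begin{proof}
Put $\eps:=(1-b)/3$, and let $k$ be the largest power of two with $Dk^{1-\alpha}\le\eps\log n$. Then $k=\Theta((\log n)^{\frac1{1-\alpha}})$. Take $N:=\lfloor n^{1-\eps}\rfloor$ equally spaced rotations $(T_i,U_i,M_i)$ of $(T,U,M)$. Let $A_i$ be the event that $M_i$ is empty and the subgraph induced by $V\cap T_i$ has a component with at least $\gamma k$ vertices. By Lemma~\ref{lem:moat}(i), such a component is then a component of $G$. Let $s\ge\gamma$ be the probability of the event in Lemma~\ref{lem:tree}. As $T_i$ and $M_i$ are disjoint,
\[
q:=\Pr(A_i)=se^{-\mu(M)}\ge\gamma n^{-\eps}.
\]
Thus the number $X$ of events $A_i$ that occur has mean $\Ex X=Nq=\Omega(n^{1-2\eps})=\Omega(n^{b+\eps})$.

The centers of the copies are $\Omega(n^\eps)$ apart, whereas the points of $U$ of height at most $n^\eps$ have $|x|\le5k+5\sqrt{kn^\eps}=o(n^\eps)$. Hence, for $i\ne j$, the regions $U_i$ and $U_j$ can meet only above height $n^\eps>k$. It follows that $T_i$, $T_j$ and $M_i\cup M_j$ are pairwise disjoint. By Lemma~\ref{lem:moat}(ii), it also follows that $\mu(M_i\cap M_j)\le D\sqrt k\,n^{-\eps(\alpha-\frac12)}=o(1)$. Therefore, uniformly in $i\ne j$,
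\[
\Pr(A_i\cap A_j)=s^2e^{-\mu(M_i\cup M_j)}=q^2e^{\mu(M_i\cap M_j)}=(1+o(1))q^2 .
\]
So $\operatorname{Var}X\le\Ex X+o((\Ex X)^2)=o((\Ex X)^2)$, and Chebyshev's inequality gives $X\ge\frac12\Ex X\ge n^b+1$ a.a.s. The components obtained are distinct, since the $T_i$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{p:upper} gives $L_2(G)=O((\log n)^{\frac1{1-\alpha}})$ a.a.s. Proposition~\ref{p:lower} provides at least two components of size $\Omega((\log n)^{\frac1{1-\alpha}})$, and hence the matching lower bound. Of the $n^b+1$ or more components that it provides, all but at most one obey the bound of Proposition~\ref{p:upper}.
\end{proof}

\section{Final remarks}

The range of $b$ in Theorem~\ref{thm:main} cannot be extended to $b=1$, because a.a.s.\ $G$ has only $O(n)$ vertices. The range of $\alpha$ can be read off from the proof of Lemma~\ref{lem:moat}: the first integral converges exactly when $\alpha<1$, and the second exactly when $\alpha>\frac12$. The boundary cases $\alpha=\frac12$ and $\alpha=1$ are the subject of separate propositions in~\cite{KM19}, which we have not revisited. Like the original argument, ours does not identify the constant in front of $(\log n)^{\frac1{1-\alpha}}$.

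\end{document}
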